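# Optimal manipulability of tournament rules for three teams and for large coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let α(k) be the least gain in winning probability that a Condorcet-consistent tournament rule must concede to k teams that fix the matches among themselves. We prove that α(3) = 2/5, using an explicit monotone rule that is also optimal against pairs. The previous upper bounds were 31/60 and 1/2. We also prove that α(k) → 2/3 as k → ∞. This limit was previously known only to lie in (1/2, 2/3].

## 1. Introduction

A *tournament* T is an orientation of the complete graph on n teams, and u→v means that u beats v. A *rule* r maps each tournament to a probability distribution r(T) on its teams. We write r_S(T) for the probability of a set S. Two tournaments are *S-adjacent* if they differ only in matches between two members of S. A rule is

- *Condorcet-consistent* if an undefeated team (a *Condorcet winner*) is chosen with probability 1;
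- *monotone* if changing one match in favour of u never lowers the probability of u;
- *anonymous* if it commutes with relabelling the teams;
- *k-SNM-α* if r_S(T′) − r_S(T) ≤ α whenever |S| ≤ k and T, T′ are S-adjacent.

Let α(k) be the infimum of the α for which some Condorcet-consistent rule, defined for all n, is k-SNM-α.

### Previous results

Schneider, Schvartzman and Weinberg [1] proved that α(2) = 1/3 and that α(k) ≥ (k−1)/(2k−1). They conjectured that equality always holds.

*Three teams.* The lower bound of [1] is 2/5. Dinev and Weinberg [3] proved that Randomized Death Match, a monotone rule, is 3-SNM-31/60. That constant is exact for their rule, so any improvement needs a different rule. Mikšaník, Schvartzman and Soukup [4] gave a monotone rule that is 2-SNM-1/3 and 3-SNM-1/2. This is the best bound recorded in the recent account [5]. The existence of a 3-SNM-2/5 rule, even a non-monotone one, was left open in [2, 4].

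*Large coalitions.* Schvartzman, Weinberg, Zlatin and Zuo [2] refuted the conjecture for large k, showing that no Condorcet-consistent rule is 939-SNM-1/2. They also gave a non-monotone rule that is k-SNM-2/3 for every k.

### New results

We close both gaps.

**Theorem 1.** There is an explicit anonymous, monotone, Condorcet-consistent rule that is both 2-SNM-1/3 and 3-SNM-2/5 for every number of teams. Both constants are optimal by [1]. In particular, α(3) = 2/5.

**Theorem 2.** Let q be a prime, N = q²+q+1 and n_q = 2N·q^N. If n, k ≥ n_q, then every Condorcet-consistent k-SNM-α rule on n teams has α ≥ 2/3 − 2q^(−1/3). Consequently

$$\alpha(k)\ \ge\ \frac23-O\!\left(\Big(\frac{\log\log k}{\log k}\Big)^{1/6}\right),\qquad \lim_{k\to\infty}\alpha(k)=\frac23 .$$

Thus the rule of [2] is optimal against coalitions of unrestricted size. Theorem 2 assumes neither monotonicity nor anonymity.

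Our rule follows [4] in concentrating probability on the teams with at most two losses and on the teams that beat them. Rewards for beating strong teams, with bonuses, also appear in [5]. The last step in the proof of Theorem 2 adapts the resampling argument that relates stability to generalization in learning theory [6].

**Notation.** Let d(v) be the number of losses of v, and let N[v] consist of v and the teams that beat v.

## 2. The rule

We distribute 30 units of *weight* w and set r = w/30. So we must bound the gain of a pair by 10 and the gain of a triple by 12.

A *leader* is a team with at most two losses. Let L be the set of leaders. Counting matches inside L gives |L|(|L|−1)/2 ≤ 2|L|, so |L| ≤ 5. In the same way, at most three teams have exactly one loss.

If there is no Condorcet winner and |L| ≤ 1, then n(n−1)/2 ≥ 3(n−1)+1. Hence, without a Condorcet winner,

$$|L|\le 1\ \Longrightarrow\ n\ge 7. \tag{1}$$

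A Condorcet winner gets weight 30. Every other tournament is of one of two types.

### Type I: some team has exactly one loss

If three teams have one loss, each gets 10.

Otherwise let i be the one-loss team or, if there are two, the winner of their match. Let a be the team that beats i. **Give 12 to i and 8 to a.** The remaining 10 units go to other teams, as follows.

- **(I.1)** If there is a second one-loss team, it gets 10.

In the other three cases, i is the only one-loss team.

- **(I.2)** If a is a leader, let b and c be the two teams that beat a, with b→c. Give 6 to b and 4 to c.
- **(I.3)** Suppose a is not a leader and L ≠ {i}. Every member of L∖{i} loses to i, so L∖{i} is a single team, two teams, or a 3-cycle. Give 10 to the single team, 10 to the winner of the two, or 10/3 to each member of the cycle, respectively.
- **(I.4)** If L = {i}, give 10/(n−2) to each team other than i and a.

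### Type II: every team has at least two losses

If L is empty (*shape A*), every team gets 30/n.

Otherwise the tournament induced on L has one of the shapes in Table 1. The list is complete: four leaders have loss sequence (0,2,2,2) or (1,1,2,2) among themselves, each of which determines the tournament, and five leaders form a regular tournament.

**Every team gets y units for each leader it beats. Each leader also gets a bonus σ.**

**Table 1.** Bonuses and weights are listed in the order ℓ₁, ℓ₂, ….

| Shape | Tournament on L | y | Bonuses σ | Resulting leader weights |
|---|---|---|---|---|
| B | one team ℓ₁ | 6 | 6 | 6 |
| C | ℓ₁→ℓ₂ | 6 | 0, 6 | 6, 6 |
| D | transitive, in order ℓ₁, ℓ₂, ℓ₃ | 3 | 6, 3, 3 | 12, 6, 3 |
| E | 3-cycle | 2 | 6, 6, 6 | 8, 8, 8 |
| F | ℓ₁ beats a 3-cycle | 3 | 3, 1, 1, 1 | 12, 4, 4, 4 |
| G | ℓ₁→ℓ₂→ℓ₃→ℓ₄→ℓ₁, ℓ₁→ℓ₃, ℓ₂→ℓ₄ | 2 | 4, 4, 0, 6 | 8, 8, 2, 8 |
| H | regular on five teams | 2 | 2 each | 6 each |

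Each leader has exactly two losses, so the total assigned is 2y|L| + Σσ. This equals 30 in shapes C–H. In shape B it equals 18, and we give 12/(n−3) to each team outside N[ℓ₁].

The rule is anonymous and Condorcet-consistent, and it can be computed in O(n²) time. We will use that the shapes with y = 2, namely E, G and H, are strongly connected.

**Lemma 3.** Suppose there is no Condorcet winner.

(a) Every leader ℓ has w(N[ℓ]) ≥ 18.

(b) If d(p) = 1 and p′→p, then w_p ≥ 10, w_{p′} ≥ 8 and w_p + w_{p′} ≥ 20.

(c) Every weight is at most 12, and at most one weight exceeds 10. In Type I, only i can exceed 10.

(d) In Type II, a team that is a leader or beats a leader has weight at least 2. A team that beats no leader has weight at most 6.

*Proof.* Parts (b)–(d) are read off the definition, using (1). For (c), the only Type II weights above 10 are those of ℓ₁ in shapes D and F, and of a non-leader that beats both leaders in shape C. There is at most one such non-leader.

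For (a), first consider Type I. If three teams have one loss, they form a cycle and beat everyone else. They are then the only leaders, and (b) applies. Otherwise w(N[i]) = 20. If a is a leader, we are in (I.1) or (I.2), and all the remaining 10 units go to teams that beat a. So w(N[a]) = 18.

Any other leader ℓ loses to i, so it suffices to find 6 more units in N[ℓ].

- In (I.1), N[ℓ] contains the second one-loss team.
- In (I.2), either a→ℓ or ℓ ∈ {b,c}, so N[ℓ] contains a or b.
- In (I.3), N[ℓ] receives at least 20/3 of the remaining units.

Now consider Type II, where a non-leader in N[ℓ] has weight at least y. In shapes B, C and H, each of the three members of N[ℓ] has weight at least 6. In D and F, the set N[ℓ] contains ℓ₁ and two teams of weight at least 3. In E and G, it contains two leaders of weight 8 and a team of weight at least 2. ∎

## 3. Proof of Theorem 1

In Sections 3.1 and 3.2, T and T′ differ in one match: v→u in T and u→v in T′. Primes refer to T′.

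### 3.1 Monotonicity

We show that w′_u ≥ w_u. If T has a Condorcet winner, then w_u = 0. If only T′ has one, it is u. So assume that neither has one. Then d(u) ≥ 2.

**Case 1: d(u) = 2.** If T is of Type I, then w_u ≤ 10 ≤ w′_u by Lemma 3. If T is of Type II, then u is the only one-loss team of T′, so w′_u = 12 ≥ w_u.

In the remaining cases d(u) ≥ 3. Thus u ∉ L, and the change creates no new one-loss team.

**Case 2: d(u) ≥ 3 and T is of Type I.** We may assume w_u > 0. There are three possibilities.

*(i) u = a.* Then v ≠ i. The teams i and a keep their roles in T′, so w′_u = 8 = w_u.

*(ii) T falls under (I.4) and u ≠ a.* Here w_u = 10/(n−2) ≤ 2. If v ≠ i, then T′ falls under (I.4), or under (I.3) with L′ = {i,u}. So w′_u is w_u or 10. If v = i, then T′ has shape B or C and u beats the leader i, so w′_u ≥ 6.

*(iii) T falls under (I.2) and u ∈ {b,c}.* Then v ≠ a. If also v ≠ i, then T′ falls under (I.2) with the same i, a and {b,c}. The match between b and c can only have changed in favour of u, so w′_u ≥ w_u.

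If v = i, then T′ is of Type II and u beats the two leaders i and a. So w′_u ≥ 2y′ ≥ 4. This suffices unless u = b and y′ = 2. In that case T′ has shape E, G or H, and we need w′_u ≥ 6.

- If u ∈ L′, Table 1 shows that a leader who beats two leaders has weight at least 6.
- If u ∉ L′, strong connectivity implies that some leader beats a, and this leader must be c. Then u beats the three leaders i, a and c, so w′_u ≥ 6.

**Case 3: d(u) ≥ 3 and T is of Type II.** Then T′ is also of Type II, and v ∉ L′. Put K = L∖{v}, so that L′ is K or K∪{u}. In both tournaments, the leaders beaten by u are the same t members of K.

Suppose t = 0. Then w_u = 0 unless T has shape A or B. In those shapes w_u is 30/n or 12/(n−3), and (1) gives 12/(n−3) ≤ 30/n < 6. If u ∈ L′, then w′_u = 6. Otherwise w′_u is w_u or 30/n.

Suppose t ≥ 1, so that w_u = t·y(L). By Table 1, deleting a leader lowers y only when shape F becomes shape E. That cannot happen here: the cycle members of F lose only to leaders, so t would be 0. Hence y(K) ≥ y(L), and it suffices to show that w′_u ≥ t·y(K).

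This is immediate if y(L′) ≥ y(K). Otherwise L′ = K∪{u}, and the shapes of (K, L′) are one of the following.

- (C, D): the weight w′_u is 6 if t = 1 and 12 if t = 2.
- (C, E): here t = 1 and w′_u = 8 ≥ 6.
- (D, G): deleting ℓ₃ from G leaves a cycle, so u ≠ ℓ₃. Hence w′_u = 8 ≥ 3t, since t ≤ 2.

The pair (F, H) does not occur, because deleting any team from H leaves G. This proves monotonicity.

### 3.2 Pairs

We show that w′_u + w′_v ≤ w_u + w_v + 10.

If T has a Condorcet winner, then either it is v and the pair already has weight 30, or it lies outside the pair and stays undefeated. If only T′ has a Condorcet winner, then N[u] = {u,v} in T, and Lemma 3(b) applies. So assume that neither has one.

If v is the only one-loss team of T, then w_v = 12, while w′_u + w′_v ≤ 22 by Lemma 3(c). Assume this is not the case.

Monotonicity gives w′_v ≤ w_v, and we know w′_u ≤ 12. So it suffices to show that w′_u > 10 implies w_u ≥ 2.

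- Suppose T is of Type I. It has a one-loss team p ≠ v, and p ≠ u because d(u) ≥ 2. This team still has one loss in T′. Since w′_u > 10, team u plays the role of i in T′, so u→p. By Lemma 3(b), w_u ≥ 8.
- Suppose T is of Type II. If u ∈ L, then w_u ≥ 2. Otherwise T′ is of Type II, and by Lemma 3(d) u beats a leader of T′. That leader is not v, so it is also a leader beaten by u in T. Again w_u ≥ 2.

Hence the rule is 2-SNM-1/3.

### 3.3 Triples

Fix a set S of three teams, and fix all matches not inside S. We show that w(S) stays in an interval of length 12 as the three matches inside S vary. For u ∈ S, let o(u) be the number of losses of u to teams outside S.

We first dispose of three cases, in order.

1. If an outside team is undefeated, then w(S) = 0 throughout.
2. If o(u) = 0 for some u ∈ S, then u is always a leader with N[u] ⊆ S. So w(S) ∈ [18,30], by Lemma 3(a) or by Condorcet-consistency.
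3. Otherwise there is never a Condorcet winner. Suppose an outside team p has exactly one loss, to p′. By Lemma 3(b), w(S) ∈ [0,10] if p′ ∉ S, and w(S) ∈ [8,20] if p′ ∈ S.

**From now on, o(u) ≥ 1 for all u ∈ S, and every outside team has at least two losses.** A leader in S therefore has at most one loss inside S. In a Type I tournament, a one-loss team lies in S and beats both its partners. So it is unique, i ∈ S and a ∉ S.

Let P be the set of leaders outside S, and let m = |P|. Let j be the number of matches in which a member of S beats a member of P. None of these depends on the matches inside S. Counting the losses of P gives j ≤ 2m − m(m−1)/2, so

$$j\le 3,\qquad\text{and}\qquad j\le 2\ \text{ if } m=1. \tag{2}$$

#### The case m = 0

All leaders lie in S. Shape D is impossible, because its last team would have two losses inside S. Case (I.2) is impossible, because a ∉ S. The remaining possibilities are as follows.

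| Situation | w(S) |
|---|---|
| Shape A | 90/n |
| Shape B, o(ℓ₁) = 2 | 6 + 24/(n−3) |
| Shape B, o(ℓ₁) = 1 | 12 + 12/(n−3) |
| (I.4) | 12 + 20/(n−2) |
| Shape C, o(ℓ₁) = 2 | 12 |
| Shape C, o(ℓ₁) = 1 | 18 |
| (I.3) | 22 |
| Shape E | 24 |

The first four rows require n ≥ 7, by (1). Each of the last three rows requires two members of S with o = 1.

Suppose S has two members with o = 1. At least one of them has at most one loss inside S, and is therefore a leader. This excludes the first two rows, so w(S) ∈ [12,24].

Otherwise only the first five rows occur. If n ≤ 6, then w(S) = 12 throughout. If n ≥ 7, all five values lie in [30/n, 12 + 30/n].

#### The case m ≥ 1

Put β = 6 if m = 1, β = 4 if m = 2, and β = 2 if m ≥ 3. We claim that

$$\beta j\ \le\ w(S)\ \le\ \beta j+12. \tag{3}$$

Since βj does not depend on the matches inside S, this finishes the proof.

**Type I.** By (2), βj ≤ 12 = w_i ≤ w(S). For the upper bound, we must show that S receives at most βj of the remaining 10 units. Only (I.2) and (I.3) can occur. Note that i beats every member of P other than a.

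In (I.2) we have a ∈ P. Let e = |S∩{b,c}|, so that j ≥ m−1+e.

- If e = 0, then S receives none of these units.
- If e = 1, then S receives at most 6, and βj ≥ βm ≥ 6.
- If e = 2, then j ≥ m+1. By (2) this forces m ≤ 2, so βj ≥ 12.

In (I.3), team i beats all of P, and P is a nonempty subset of L∖{i}. Suppose S receives some of the 10 units. Then L∖{i} is either a pair whose winner is in S, or a 3-cycle that meets both S and P. In both cases some member of S∖{i} beats a member of P. So j ≥ m+1, and again βj ≥ 12.

**Type II.** Let s = |L∩S| = |L| − m. Let h be the total number of losses inside S of the leaders in S. Then

- h = 0 if s = 0;
- h ∈ {0,1} if s = 1;
- h ∈ {1,2} if s = 2;
- h = 3, and S is a cycle, if s = 3.

Write w(S) = yj + x. In shapes C–H we have x = yh + σ(L∩S). In shape B, x is the share of the 12 extra units that goes to S. Table 1 gives the following bounds on x.

| Shape | y | s = 0 | s = 1 | s = 2 | s = 3 |
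|---|---|---|---|---|---|
| B | 6 | [0,12] | | | |
| C | 6 | 0 | [0,12] | | |
| D | 3 | 0 | [3,9] | [9,15] | |
| E | 2 | 0 | [6,8] | [14,16] | |
| F | 3 | 0 | [1,6] | [5,10] | 12 |
| G | 2 | 0 | [0,8] | [6,14] | 16 or 20 |
| H | 2 | 0 | [2,4] | [6,8] | 12 |

Claim (3) says that Δ := x + (y−β)j lies in [0,12]. We check this using (2).

*m ≥ 3.* The relevant entries have 0 ≤ x ≤ 8, and 0 ≤ (y−2)j ≤ 3.

*m = 2.*

- In C, Δ = 2j ∈ [0,6].
- In D and F, Δ = x − j with 3 ≤ x ≤ 10.
- In E, G and H, Δ = x − 2j with 6 ≤ x ≤ 14. Strong connectivity gives j ≥ 1, so Δ ∈ [0,12].

*m = 1.*

- In B and C, Δ = x ∈ [0,12].
- In D, Δ = x − 3j ≥ 3. If x > 12, then ℓ₁ ∈ S, so j ≥ 1. Hence Δ ≤ 12.
- In E, j ∈ {1,2}, so Δ = x − 4j ∈ [6,12].
- In F, Δ = 12 − 3j ∈ [6,12].
- In G, the set S is one of the two 3-cycles. For {ℓ₁,ℓ₃,ℓ₄} we have x = 16 and j = 1. For {ℓ₁,ℓ₂,ℓ₄} we have x = 20 and j = 2. In both cases Δ = 12.

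This proves (3), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

We build tournaments T_z indexed by a word z. Each team also carries a word. Condorcet-consistency forces the winner's word to agree with z in an expected fraction of at least about 2(1−α) of the coordinates. On the other hand, one coordinate of z can be changed by a set of teams that has little winning probability on average. Together with the teams that benefit from the change, this set gains about that same fraction. So α is at least about 2(1−α).

### 4.1 The construction

Take the projective plane of order q. It has N points and N lines. Each line has q+1 points, and each point lies on q+1 lines. Two points lie on exactly one line, and two lines meet in exactly one point. Fix a linear order on the points, and put ε = q^(−1/3).

A *word* x assigns a symbol x_ℓ ∈ {1,…,q} to each line ℓ. For words x and x′, let μ(x,x′) be the fraction of all lines on which they agree. For a point c, let μ_c(x,x′) be the fraction of the lines through c on which they agree. Call c *bad for {x,x′}* if μ_c(x,x′) > μ(x,x′) + ε.

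**Lemma 4.** For any two words, at most an ε fraction of the points are bad.

*Proof.* This is a standard second-moment count. Suppose the words agree on g = μN lines, and let g_c of these pass through c. Then

$$\sum_c g_c=(q+1)g,\qquad \sum_c g_c^2=(q+1)g+g(g-1)=g^2+qg .$$

For a uniformly random point c, it follows that E μ_c = μ and

$$\mathbb E\,\mu_c^2=\frac{\mu^2N+q\mu}{(q+1)^2}\le \mu^2+\frac1q .$$

By Chebyshev's inequality, c is bad with probability at most 1/(qε²) = ε. ∎

Let V be the set of triples (x,c,τ), where x is a word, c is a point and τ ∈ {0,1}. Then |V| = n_q.

For each word z, define a tournament T_z on V. The match between (x,c,τ) and (x′,c′,τ′) is decided by the first clause that applies.

1. If c = c′, use an arbitrary fixed result that does not depend on z.
2. If exactly one of c and c′ is bad for {x,x′}, the team with the bad point loses.
3. Let ℓ be the line through c and c′. If exactly one of x_ℓ and x′_ℓ equals z_ℓ, that team wins.
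4. The team with the earlier point wins if τ = τ′, and loses otherwise.

If n > n_q, add teams that lose to all of V, with fixed results among themselves.

Only clause 3 refers to z. Therefore:

(∗) Changing z_ℓ affects only matches between two teams whose points both lie on ℓ.

Let r be Condorcet-consistent and k-SNM-α, with k ≥ n_q. Every subset of V is then an admissible coalition. Define

$$M_z=\sum_{s=(x,c,\tau)\in V} r_s(T_z)\,\mu(x,z),$$

and let M be the average of M_z over all words z.

### 4.2 The agreement M is large

Fix z. For t ∈ V, the coalition N[t] ⊆ V can make t a Condorcet winner. Hence

$$r_{N[t]}(T_z)\ge 1-\alpha. \tag{4}$$

Take t = (z,c′,τ′), with c′ and τ′ uniform and independent. Fix a team s = (x,c,τ). We claim that

$$\Pr\big[s\in N[t]\big]\ \le\ \frac1N+\varepsilon+\frac{\mu(x,z)+\varepsilon}{2}. \tag{5}$$

The first two terms account for the events that c′ = c and that c′ is bad for {x,z}. Suppose neither occurs.

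If c is bad for {x,z}, then s loses to t by clause 2. If c is not bad, let ℓ be the line through c and c′. The word of t is z, so s loses by clause 3 unless x_ℓ = z_ℓ.

Each line through c contains q other points. So the probability that c′ ≠ c and x_ℓ = z_ℓ is at most μ_c(x,z). This is at most μ(x,z) + ε, because c is not bad. In this event clause 4 decides the match, and s wins for exactly one of the two values of τ′. This proves (5).

Averaging (4) over t and using (5) gives 1 − α ≤ 1/N + 3ε/2 + M_z/2. Averaging over z gives

$$M\ \ge\ 2(1-\alpha)-3\varepsilon-\frac2N. \tag{6}$$

### 4.3 Some coalition gains almost M

Choose a word z and a line ℓ uniformly and independently. Obtain z′ from z by replacing z_ℓ with an independent uniform symbol. Let

$$S=\{(x,c,\tau)\in V:\ c\in\ell\ \text{ or }\ x_\ell=z_\ell\}.$$

By (∗), the tournaments T_z and T_{z′} are S-adjacent. So r_S(T_z) − r_S(T_{z′}) ≤ α for every outcome.

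Given z, a team with word x belongs to S with probability at least μ(x,z). Hence

$$\mathbb E\,r_S(T_z)\ge M.$$

On the other hand, z′, ℓ and z_ℓ are mutually independent and uniform. Given z′, each team therefore belongs to S with probability at most (q+1)/N + 1/q ≤ 2/q. Hence

$$\mathbb E\,r_S(T_{z'})\le \frac2q .$$

It follows that α ≥ M − 2/q. Combining this with (6) and 2/N ≤ 1/q gives

$$3\alpha\ \ge\ 2-3\varepsilon-\frac3q .$$

Thus α ≥ 2/3 − ε − 1/q ≥ 2/3 − 2q^(−1/3).

Finally, log n_q = O(q² log q). For large k, Bertrand's postulate gives a prime q = Ω(√(log k / log log k)) with n_q ≤ k. This yields the stated lower bound on α(k). The upper bound α(k) ≤ 2/3 of [2], reproved in Section 5, gives the limit. ∎

## 5. The matching upper bound

For completeness we give the mixing argument of [2], with its constants tuned to k. It shows that the limit 2/3 is not attained at any finite k.

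**Proposition 5.** α(k) ≤ (2k−1)/(3k−1) < 2/3.

*Proof.* Let L_k be the set of teams with at most k−1 losses. Counting matches inside L_k gives |L_k| ≤ 2k−1. Every distribution λ on L_k satisfies

$$\sum_{v\in L_k}\lambda_v\,\lambda(N[v])=\frac12\Big(1+\sum_v\lambda_v^2\Big)\ \ge\ \frac{k}{2k-1}.$$

By the minimax theorem, there is a distribution p with p(N[v]) ≥ k/(2k−1) for all v ∈ L_k. If L_k is empty, take any p.

Put γ = (2k−1)/(3k−1). Choose the Condorcet winner if there is one. Otherwise sample from p with probability γ, and uniformly with probability 1−γ.

Suppose a coalition S with |S| ≤ k changes T into T′. If T has a Condorcet winner, S gains nothing. If neither tournament has one, the uniform part is unchanged, so S gains at most γ. If only T′ has a Condorcet winner v, then N[v] ⊆ S in T. In that case v ∈ L_k, and S gains at most 1 − γk/(2k−1) = γ. ∎

We leave open the exact value of α(k) for each finite k ≥ 4, and whether a monotone rule can attain 2/3 for all k.
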